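\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Prescribing $S_n(t)$ on RH]{Prescribing $S_n(t)$ on the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\pi S(t)$ for the argument of $\zeta(\frac12+it)$ and $S_n(t)$ for the $n$-th iterated integral of $S(t)$. Assume the Riemann hypothesis and let $n\ge1$. We show that any smooth function on any compact interval is uniformly within $(\log T)^{-1/2+\varepsilon}$ of a translate $S_n(\tau+\cdot)$ with $T\le\tau\le2T$, while an error $o((\log T)^{-n})$ is impossible. Thus $S_n$ is universal on the critical line, and the least height $\tau(\eta)$ needed for accuracy $\eta$ satisfies $\log\log\tau(\eta)\asymp\log(1/\eta)$. For $n=0$ we find, for each $0\le\kappa<1$, intervals of length $(\log T)^\kappa$ on which $S(t)$ is normally distributed with only $(1+\kappa)/2$ times Selberg's variance. The proofs rest on a resonator that makes a sum over primes small on a whole interval. It is built with the Gaussian domination inequality of statistical mechanics.
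\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the shapes that the argument of the Riemann zeta-function, and its iterated integrals, can take on an interval at height $T$. Diophantine approximation controls the primes up to roughly $\log T$. We control the combined contribution of the primes up to $\exp((\log T)^{1/2-\varepsilon})$, which accounts for half of the scales on which the zeros fluctuate.

\subsection{Background}
Let $N(t)$ count the zeros of $\zeta(s)$ with ordinate in $(0,t]$, those with ordinate $t$ having weight $\frac12$. The function $S(t)=\frac1\pi\arg\zeta(\frac12+it)$, defined in the usual way, is the oscillating term in
\begin{equation}\label{RvM}
N(t)=\frac t{2\pi}\log\frac t{2\pi e}+\frac78+S(t)+O(1/t).
\end{equation}
Put $S_0=S$, and let $S_n$ be the primitive of $S_{n-1}$ normalized as in \cite{CC,F}. Under the Riemann hypothesis (RH) this means that
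\begin{equation}\label{Fujii}
S_n(t)=-\frac1\pi\im\Big\{\frac{i^n}{n!}\int_{1/2}^\infty\big(\sigma-\tfrac12\big)^n\,\frac{\zeta'}{\zeta}(\sigma+it)\dd\sigma\Big\};
\end{equation}
see \cite[Lemma 2]{CC}.

Assuming RH, Littlewood \cite{L} showed that
\begin{equation}\label{Littlewood}
S_n(t)\ll\frac{\log t}{(\log\log t)^{n+1}},
\end{equation}
and explicit constants were obtained by Carneiro, Chandee and Milinovich \cite{CCM} and by Carneiro and Chirre \cite{CC}. The largest values known to occur have size $(\log t)^{1/2+o(1)}$; see Bondarenko and Seip \cite{BS}, Chirre and Mahatab \cite{CM}, and Zhao \cite{Z}. Typical values are far smaller. Selberg \cite{Se} proved that on $[T,2T]$ the function $S(t)$ is asymptotically normal with variance $\frac1{2\pi^2}\log\log T$. Najnudel \cite{Naj} proved under RH that its maximum on a typical unit interval is $(\frac1\pi+o(1))\log\log T$. For $n\ge1$ the function $S_n(t)$ has a limiting distribution, studied by Endo, Inoue and Mine \cite{EIM}.

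The model for results on whole shapes is Voronin's universality theorem \cite{V}. Effective forms of it are due to Good \cite{Go}, to Garunk\v{s}tis \cite{Ga}, whose bound for the height is doubly exponential in a power of the reciprocal error, and to Lamzouri, Lester and Radziwi\l\l{} \cite{LLR}. Endo \cite{E} proved universality for the iterated integrals of $\log\zeta$. These theorems all concern the open strip $\frac12<\sigma<1$. On the critical line, Endo and Inoue \cite{EI} proved that the values of the horizontal iterated integrals are dense in $\C$.

The usual route to universality is to fix the phases $p^{-i\tau}$ one prime at a time. Below height $T$ there is room to do this for only about $\log T$ primes. On the critical line the remaining primes contribute about $(\log\log T)^{-n}$ to $S_n$, so this route calls for a doubly exponential height. For $S(t)$ itself, the primes that can be fixed carry a vanishing proportion of the variance.

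\subsection{Main results}
Our first theorem reaches an error that is a negative power of $\log T$.

\begin{theorem}\label{Thm1}
Assume RH. Fix $n\ge1$, $H>0$, $\varepsilon>0$ and a real function $g\in C^\infty([0,H])$. For all large $T$ there is a set of $\tau\in[T,2T]$, of measure $T^{1-o(1)}$, for which
\begin{equation}\label{upper}
\max_{0\le h\le H}|S_n(\tau+h)-g(h)|\le(\log T)^{-1/2+\varepsilon}.
\end{equation}
On the other hand, the left-hand side is $\gg(\log T)^{-n}$ for every $\tau\in[T,2T]$.
\end{theorem}

With $n=1$ and $g=0$ we obtain unit intervals on every subinterval of which the integral of $S(t)$ is $O((\log T)^{-1/2+\varepsilon})$. The two halves of the theorem also determine the scale of the first occurrence of a given shape.

\begin{corollary}
Assume RH, and fix $n,H,g$ as above. Let $\tau(\eta)$ be the least $\tau\ge1/\eta$ such that $|S_n(\tau+h)-g(h)|\le\eta$ on $[0,H]$. For some $c>0$ we have, as $\eta\to0$,
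\[
\exp\big(c\,\eta^{-1/n}\big)\le\tau(\eta)\le\exp\big(\eta^{-2-o(1)}\big).
\]
In particular $\log\log\tau(\eta)\asymp\log(1/\eta)$.
\end{corollary}

The jumps of $S(t)$ exclude a statement like \eqref{upper} for $n=0$. In that case the method removes a fixed proportion of the fluctuations of the zeros.

\begin{theorem}\label{Thm2}
Assume RH. Fix $0\le\kappa<1$ and $\frac{1+\kappa}2\le v<1$, and put $H=(\log T)^\kappa$. There are sets $\mathcal E_T\subset[T,2T]$ of measure $T^{1-o(1)}$ such that the following hold as $T\to\infty$, uniformly for $\tau\in\mathcal E_T$.
\begin{itemize}
\item[(i)] For each fixed integer $k\ge1$,
\[
\frac1H\int_\tau^{\tau+H}\Bigg(\frac{S(t)}{\sqrt{\frac v{2\pi^2}\log\log T}}\Bigg)^{k}\dd t\ \longrightarrow\ \frac1{\sqrt{2\pi}}\int_{\R}x^ke^{-x^2/2}\dd x.
\]
\item[(ii)] We have
\[
\sup_{\tau\le t\le\tau+H}|S(t)|\le\Big(\frac{\sqrt{v(1+\kappa)}}\pi+o(1)\Big)\log\log T.
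\]
\end{itemize}
\end{theorem}

For almost all $\tau$, part (i) holds with $v=1$. Theorem \ref{Thm2} therefore exhibits a failure of Selberg's law in intervals of length a power of the logarithm, reminiscent of Maier's theorem on primes \cite{M}, and it fails because the zeros are too regular. For $\kappa=0$ and $v=\frac12$ we get unit intervals on which the variance is halved and the maximum is at most $1/\sqrt2+o(1)$ times its typical size.

These results do not improve the order of magnitude in \eqref{Littlewood}, which remains the central open problem about $S_n(t)$. Nor do we claim that the exponent $\frac12$ in \eqref{upper}, or the threshold $\frac{1+\kappa}2$, is optimal.

\subsection{Strategy outline}
Section \ref{SecRep} reduces $S_n$ to sums over primes. We then average over $\tau$ against a nonnegative Dirichlet polynomial, as in Soundararajan's resonance method \cite{So}. As in \cite{Ha,RS}, the weight is a product of truncated expansions attached to blocks of primes.

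Let $B$ be the sum over the block $U<\log p\le2U$. On an interval of length $H$ it has about $HU$ degrees of freedom, although it involves exponentially many primes. We use the weight
\[
\exp\Big(-\lambda\sum_{|j|\le2HU}|B(j/U)|^2\Big).
\]
Up to factors $\log\log T$, this weight can be replaced by a Dirichlet polynomial of length $\exp(\lambda HU^2)$. This is the source of the limit $U\approx\sqrt{\log T}$. To show that $B$ is small at \emph{each} point, we prove that moving the center of the weight can at most double its mass. This idea, Gaussian domination, is due to Fr\"ohlich, Simon and Spencer \cite{FSS}.

The small primes are not Gaussian, and they must also produce the target $g$. We treat them in blocks $u<\log p\le u+1$. The error left by each block is handed to the later blocks by means of Nazarov's uncertainty principle \cite{Naz}.

Throughout we write
\[
\ell=\log T,\qquad L=\log\log T,
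\]
and $T$ is large. Implied constants may depend on the parameters declared to be fixed.

\section{Representation lemma}\label{SecRep}

Fix $n\ge0$. With $\Lambda$ the von Mangoldt function, put
\[
a(m)=\frac{\Lambda(m)}{\pi\sqrt m\,(\log m)^{n+1}}\qquad(m\ge2).
\]
The following lemma is Selberg's for $n=0$. Formulas of the same kind for $n\ge1$ appear in the work of Inoue \cite{I}.

\begin{lemma}[Representation lemma]\label{Rep}
Assume RH, and let $t\ge10$ and $4\le Z\le t^2$. There are numbers $w(m),b(m)\in[0,1]$, depending only on $m,n,Z$, such that $1-w(m)\le(\log m/\log Z)^{n+1}$ and
\[
S_n(t)=\im\Big\{i^n\sum_{m<Z^2}\frac{a(m)w(m)}{m^{it}}\Big\}+O\Big(\frac{E}{(\log Z)^{n+1}}\Big),\qquad
E=\Big|\sum_{m<Z^2}\frac{\Lambda(m)b(m)}{m^{1/2+it}}\Big|+\log t.
\]
\end{lemma}

\begin{proof}
Let $\alpha=1/\log Z$ and $s_1=\frac12+\alpha+it$. Let $\Lambda_Z$ be Selberg's weight, so that $0\le\Lambda_Z\le\Lambda$, with equality on the right for $m\le Z$. On prime powers define $b$ and $w$ by
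\[
\Lambda(m)b(m)=\Lambda_Z(m)m^{-\alpha},\qquad
\Lambda(m)w(m)=\frac{\Lambda_Z(m)}{n!}\int_{\alpha\log m}^\infty y^ne^{-y}\dd y,
\]
and set $b(m)=w(m)=1$ otherwise. The stated inequalities are clear. For $n=0$ the formula is \cite[Theorem 14.21]{T}; at an ordinate, take one-sided limits. The proof of that theorem gives
\begin{equation}\label{Sel}
\frac{\zeta'}\zeta(\sigma+it)=-\sum_{m<Z^2}\frac{\Lambda_Z(m)}{m^{\sigma+it}}+O\big(Z^{1/2-\sigma}E\big)\quad\big(\sigma\ge\tfrac12+\alpha\big),\qquad
\sum_\varrho\frac\alpha{|s_1-\varrho|^2}\ll E,
\end{equation}
where $\varrho$ runs over the nontrivial zeros.

Let $n\ge1$. By \eqref{Sel}, the range $\sigma\ge\frac12+\alpha$ in \eqref{Fujii} yields the main term and an error $O(\alpha^{n+1}E)$. For $s=\sigma+it$ with $\frac12<\sigma<\frac12+\alpha$, the partial fraction expansion gives
\[
\Big|\frac{\zeta'}\zeta(s)\Big|\ll E+\sum_\varrho\frac\alpha{|s-\varrho||s_1-\varrho|}.
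\]
On RH we have $(\sigma-\frac12)/|s-\varrho|\le\alpha/|s_1-\varrho|$. Hence $(\sigma-\frac12)|\zeta'/\zeta(s)|\ll\alpha E$, and this range also contributes $O(\alpha^{n+1}E)$.
\end{proof}

\section{Proof of Theorem \ref{Thm1}}

\subsection{Preliminaries}
Let $X=(X_p)$ be independent random variables, uniform on the unit circle, and extend $X$ multiplicatively to the positive rationals. We write $\E$, $\PP$ and $\|\cdot\|_q$ for the associated expectation, probability and norms. For a finite set $\cA$ of integers put
\[
F_\cA(h)=\im\Big\{i^n\sum_{m\in\cA}a(m)X(m)m^{-ih}\Big\}.
\]
We write $F_U$ when $\cA=\{2\le m\le e^U\}$, and we let $\cP(U)$ be the set of primes with $U<\log p\le2U$. A function of $X$ becomes a function of $\tau$ on substituting $X^\tau=(p^{-i\tau})_p$.

A \emph{polynomial of length at most $N$} is a linear combination of the $X(j/k)$ with $1\le j,k\le N$. Lengths are submultiplicative. Such a polynomial $G$ has at most $N^2$ coefficients, each bounded by $\E|G|$, and $|\log(j/k)|\ge1/N$ for $j\ne k$. Therefore, if $G\ge0$ and $N\le T^{1/4}$,
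\begin{equation}\label{MVT}
\frac1T\int_T^{2T}G(X^\tau)\dd\tau=\big(1+O(T^{-1/4})\big)\,\E G,\qquad \sup G\le N^2\,\E G.
\end{equation}

A \emph{resonator} is a polynomial $\rho\ge0$ with $\E\rho=1$. For any probability density $\rho$ we write $\|G\|_{q,\rho}=(\E\rho|G|^q)^{1/q}$. Suppose that $\rho$ is a resonator of length at most $T^{1/8}$, and let $\PP_\rho$ be the probability measure on $[T,2T]$ with density proportional to $\rho(X^\tau)$. By \eqref{MVT},
\begin{equation}\label{transfer}
\int G(X^\tau)\dd\PP_\rho(\tau)\le2\,\E\rho G\qquad\text{for polynomials $G\ge0$ of length at most $T^{1/8}$}.
\end{equation}
If $\rho$ has length $T^{o(1)}$, then \eqref{MVT} also shows that a set of $\PP_\rho$-probability at least $\frac12$ has Lebesgue measure $T^{1-o(1)}$.

Consider a finite sum $G=\sum_pG_p$, where $G_p$ is a polynomial in $X_p$ and $\overline{X_p}$ with mean zero, and put $\sigma(G)^2=\sum_p\|G_p\|_\infty^2$. Hoeffding's inequality gives $\|G\|_q\ll\sqrt q\,\sigma(G)$ for $q\ge2$. If a density $\mu$ is bounded by $e^D$ with $D\ge1$, it follows that
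\begin{equation}\label{crude}
\|G\|_{q,\mu}\le\|G\|_{qD,\mu}\le e^{1/q}\|G\|_{qD}\ll\sqrt{qD}\,\sigma(G).
\end{equation}
Now let the resonator $\rho$, of length at most $T^{1/8}$, depend only on the primes in a set $\cP$. Split $G=G^{\rm in}+G^{\rm out}$ according to whether $p\in\cP$. Since $\rho\le e^\ell$ and $G^{\rm out}$ is independent of $\rho$,
\begin{equation}\label{inout}
\|G\|_{q,\rho}\ll\sqrt q\,\big(\sigma(G^{\rm out})+\sqrt\ell\,\sigma(G^{\rm in})\big).
\end{equation}

We need three further lemmas. The first two are proved in Section \ref{SecRes} and the third in Section \ref{SecSmall}.

\begin{lemma}[Gaussian weights]\label{Weights}
Let $V$ be a random vector in $\R^d$ whose coordinates are polynomials of length at most $N$. Suppose that $\beta\ge1$ and $\|\langle\xi,V\rangle\|_q\le\beta\sqrt q\,|\xi|$ for all $\xi\in\R^d$ and $q\ge2$. Let $x\in\R^d$ and $D\ge\max(d,2)$ satisfy $\E e^{-|V-x|^2}\ge e^{-D}$, and put $\mu=e^{-|V-x|^2}/\E e^{-|V-x|^2}$. Then there is a resonator $\rho$, which is a function of $V$ and has length $N^{O(\beta^2D)}$, such that
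\[
\E\rho G\le8\,\E\mu G+8e^{-D}\|G\|_2\qquad\text{for all }G\ge0.
\]
\end{lemma}

\begin{lemma}[Suppressing a block]\label{Block}
Fix $A\ge1$. Let $1\le H\le\ell$, $L^2\le U\le\ell$ and $\max(U^{-A},\ell^{-1})\le\eta\le1$. Let
\[
B(h)=\sum_{p\in\cP(U)}\omega_pX_p\,p^{-1/2-ih},\qquad|\omega_p|\le1.
\]
There is a resonator $\rho$, depending only on the primes in $\cP(U)$ and of length $\exp(O(HU^2L^2\eta^{-2}))$, such that
\[
\|B(h)\|_{q,\rho}\ll\eta\qquad(0\le h\le H,\ \ 2\le q\le L).
\]
\end{lemma}

\begin{lemma}[Small primes]\label{Small}
Fix $n\ge1$, $H>0$, a real $g\in C^\infty([0,H])$ and an integer $A\ge1$. For all large integers $U$,
\[
\PP\Big(\max_{0\le h\le H}|F_U(h)-g(h)|\le U^{-A}\Big)\ge\exp\big(-U^{2n+18}\big).
\]
\end{lemma}

It is essential that the exponent $2n+18$ does not depend on $A$.

\subsection{Construction of the resonator}
Extend $g$ smoothly to $\R$. To prove \eqref{upper} we may assume that $H\ge1$ and $\varepsilon\le\frac14$. Put
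\[
\delta=\frac\varepsilon{8n+88},\qquad A=\lceil2/\delta\rceil,\qquad U_0=\lfloor\ell^\delta\rfloor,\qquad
U_1=2^JU_0\in\big(\tfrac12\ell^{(1-\varepsilon)/2},\,\ell^{(1-\varepsilon)/2}\big],
\]
where $J$ is an integer. Then $U_0^{-A}\le\ell^{-1}$, $U_0^{2n+22}\le\ell^{\varepsilon/4}$ and $J\ll L$.

\smallskip
\noindent\emph{The primes up to $e^{U_0}$.}
Let $M=U_0^2$, and let $h_1,\dots,h_M$ be the Chebyshev nodes of $[0,H]$. Set
\[
\lambda=\ell^{1-\varepsilon},\qquad V=\sqrt\lambda\,\big(F_{U_0}(h_j)\big)_{j\le M},\qquad x=\sqrt\lambda\,\big(g(h_j)\big)_{j\le M},\qquad D=U_0^{2n+19}.
\]
On the event in Lemma \ref{Small} we have $|V-x|\le1$, so $\E e^{-|V-x|^2}\ge e^{-D}$. Since $n\ge1$ we have $\sigma(F_{U_0}(h))\ll1$, and Lemma \ref{Weights} applies with $\beta^2\ll\lambda M$. It gives a resonator $\rho_*$ whose length has logarithm $\ll U_0\lambda MD\le\ell^{1-3\varepsilon/4}$.

As $ye^{-y}\le2De^{-2D}$ for $y\ge2D$, we have $\E\mu|V-x|^2\le4D$. Also $\||V-x|^2\|_2\ll\lambda M$. Hence
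\begin{equation}\label{lowmean}
\E\rho_*|V-x|^2\ll D.
\end{equation}

\smallskip
\noindent\emph{The primes between $e^{U_0}$ and $e^{U_1}$.}
For each $U=2^jU_0$ with $0\le j<J$, apply Lemma \ref{Block} with $\omega_p=(U/\log p)^n$ and $\eta=U/U_1$. We obtain a resonator $\rho_U$ of length $\exp(O(U_1^2L^2))$ with
\begin{equation}\label{mid}
\|F_{\cP(U)}(h)\|_{q,\rho_U}\ll U^{-n}\eta\le U_1^{-1}\qquad(0\le h\le H,\ \ 2\le q\le L).
\end{equation}

Let $\rho=\rho_*\prod_U\rho_U$. The factors are independent. So $\rho$ is a resonator of length $T^{o(1)}$, and \eqref{lowmean} and \eqref{mid} hold with $\rho$ in place of $\rho_*$ and $\rho_U$.

\subsection{Conclusion of the proof}
By \eqref{transfer} and \eqref{lowmean}, with $\PP_\rho$-probability $1-o(1)$ we have $|V-x|^2\le DL$, and then
\[
\max_j|F_{U_0}(h_j)-g(h_j)|\le\ell^{-1/2+5\varepsilon/8}\sqrt L.
\]
For every $X$, the function $F_{U_0}-g$ is within $O(1/\ell)$ on $[0,H]$ of an algebraic polynomial of degree less than $M$. For $g$ this follows from Jackson's theorem. For $F_{U_0}$ it follows from Taylor's formula, whose remainder is at most $e^{U_0}(HU_0)^M/M!$. The Lebesgue constant of the Chebyshev nodes is $O(\log M)$. So, with probability $1-o(1)$,
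\begin{equation}\label{low}
\max_{0\le h\le H}|F_{U_0}(h)-g(h)|\le\ell^{-1/2+3\varepsilon/4}.
\end{equation}

Fix an even $q\ge16/\varepsilon$ and take $Z=T^{1/(16q)}$ in Lemma \ref{Rep}. Let $\cA$ consist of the integers in $[2,e^{U_0}]$ and the primes up to $e^{U_1}$. At $X=X^\tau$ we have
\begin{equation}\label{decomp}
S_n(\tau+h)=F_{U_0}(h)+\sum_UF_{\cP(U)}(h)+G_1(h)+O\big(|G_2(h)|+\ell^{-n}\big),
\end{equation}
where
\begin{equation}\label{G12}
\begin{split}
G_1(h)&=\im\Big\{i^n\sum_{m<Z^2}a(m)\big(w(m)-1_\cA(m)\big)X(m)m^{-ih}\Big\},\\
G_2(h)&=\frac1{(\log Z)^{n+1}}\sum_{m<Z^2}\frac{\Lambda(m)b(m)X(m)}{m^{1/2+ih}}.
\end{split}
\end{equation}
We apply \eqref{inout}, with $\cP$ the set of primes up to $e^{U_1}$. The primes outside $\cP$ give $\sigma(G_i^{\rm out})\ll U_1^{-n}$. A prime $p\in\cP$ and its powers contribute to $G_i$ at most
\[
\ll\frac{\log p}{\sqrt p\,(\log Z)^{n+1}}+\min\big(p^{-1},e^{-U_0/2}\big),
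\]
so $\sigma(G_i^{\rm in})\ll U_1\ell^{-2}+e^{-U_0/4}$. Thus $\|G_i(h)\|_{q,\rho}\ll U_1^{-1}$.

The polynomials $|G_i(h)|^q$ have length at most $Z^{2q}=T^{1/8}$. By \eqref{mid}, \eqref{transfer} and Markov's inequality, for each $h\in[0,H]$,
\[
\PP_\rho\Big(\Big|\sum_UF_{\cP(U)}(h)\Big|+|G_1(h)|+|G_2(h)|>\ell^{-1/2+3\varepsilon/4}\Big)\ll\big(L\ell^{-\varepsilon/4}\big)^q\le\ell^{-3}.
\]
Take the union over $h\in[0,H]\cap\ell^{-2}\mathbb Z$. By \eqref{low} and \eqref{decomp}, with probability $1-o(1)$ we have $S_n(\tau+h)-g(h)\ll\ell^{-1/2+3\varepsilon/4}$ at all these points. Since $S_{n-1}\ll\ell$ by \eqref{Littlewood}, the same bound holds on all of $[0,H]$. This proves \eqref{upper}, on a set of measure $T^{1-o(1)}$.

For the lower bound, return to the original $H$. The interval $[\tau,\tau+H]$ contains $O(\ell)$ ordinates, so it has a subinterval of length $\asymp1/\ell$ containing none. There $S'(t)=-\frac1{2\pi}\log t+O(1)$, so the $(n+1)$-th derivative of $S_n(\tau+\cdot)-g$ is at most $-\ell/10$. An $(n+1)$-th finite difference with step $\asymp1/\ell$ therefore has size $\gg\ell^{-n}$. This completes the proof of Theorem \ref{Thm1}. \qed

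\section{Proof of Theorem \ref{Thm2}}

In this section $n=0$. Put
\[
U_0=L^2,\qquad U_1=2^JU_0\in\big(\tfrac12\ell^{1-v}L^{-3},\,\ell^{1-v}L^{-3}\big],\qquad z=\exp(\ell/L^2).
\]
Apply Lemma \ref{Block} to each $U=2^jU_0$ with $0\le j<J$, taking $\omega_p=1$, $\eta=1/L$ and $A=1$. Let $\rho$ be the product of the resulting resonators. The logarithm of its length is $\ll HU_1^2L^4\le\ell/L^2$, because $\kappa+2(1-v)\le1$. The sum $G_0=\sum_UF_{\cP(U)}$ satisfies $\|G_0(h)\|_{q,\rho}\ll J/L\ll1$ for $2\le q\le L$.

The fluctuations that survive come from
\[
Y(h)=\frac1\pi\im\sum_{e^{U_1}<p\le z}\frac{X_p}{p^{1/2+ih}}.
\]
This is independent of $\rho$, and has variance
\[
\Sigma^2=\frac1{2\pi^2}\sum_{e^{U_1}<p\le z}\frac1p=\frac{vL}{2\pi^2}+O(\log L).
\]

Let $q$ be even with $2\le q\le L$, and take $Z=T^{1/(16q)}>z$. Define $G_1$ and $G_2$ by \eqref{G12}, where $\cA$ is now the set of primes in $(e^{U_0},z]$. We use \eqref{inout}, with $\cP$ the set of primes in $(e^{U_0},e^{U_1}]$. We have
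\[
\sigma(G_i^{\rm out})^2\ll1+\sum_{p\le e^{U_0}}\frac1p+\sum_{z<p<Z^2}\frac1p\ll\log L,\qquad
\sigma(G_i^{\rm in})\ll\frac{U_1}{\log Z}+e^{-U_0/2}\ll\ell^{-1/2}.
\]
Thus Lemma \ref{Rep} gives, uniformly in $q$ and in $h\in[0,H]$,
\begin{equation}\label{SY}
|S(\tau+h)-Y(h)|\ll q+\sum_{i=0}^2|G_i(h)|,\qquad\|G_i(h)\|_{q,\rho}\ll\sqrt{q\log L}.
\end{equation}

\subsection{The moments}
By partial summation and the prime number theorem on RH, for $h,h'\in[0,H]$,
\[
\E\,Y(h)Y(h')=\frac1{2\pi^2}\int_{U_1}^{\log z}\frac{\cos((h-h')y)}y\dd y+O(1).
\]
This is $O(1)$ when $|h-h'|\ge1/U_1$, which holds for all but a proportion $o(1)$ of the pairs $(h,h')$. For these pairs, Lindeberg's theorem shows that $(Y(h),Y(h'))/\Sigma$ tends in law, uniformly, to a pair of independent standard normal variables. Every moment of $Y(h)/\Sigma$ is bounded, so the mixed moments converge too. If $m_k$ denotes the $k$-th standard normal moment, we deduce that
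\[
\E\Big(\frac1H\int_0^H\Big(\frac{Y(h)}\Sigma\Big)^k\dd h-m_k\Big)^2\longrightarrow0.
\]
By independence and \eqref{transfer}, the same holds under $\PP_\rho$.

For fixed even $q\ge k$, \eqref{SY} and \eqref{transfer} show that $\frac1H\int_0^H|S(\tau+h)-Y(h)|^q\dd h$ has $\PP_\rho$-mean $O((\log L)^{q/2})=o(\Sigma^q)$. By H\"older's inequality, the limit in (i) therefore holds in $\PP_\rho$-probability for each $k$. A diagonal argument gives sets of probability $1-o(1)$ on which (i) holds uniformly for every fixed $k$.

\subsection{The maximum}
Choose a grid in $[0,H]$ that contains both endpoints, has mesh at most $1/\ell$, and has $O(\ell^{1+\kappa})$ points. Since $N(t)$ is nondecreasing, \eqref{RvM} shows that the supremum of $|S(\tau+h)|$ exceeds its maximum on the grid by $O(1)$.

Take $q=2\lceil L/\sqrt{\log L}\,\rceil$ in \eqref{SY}. By \eqref{transfer} and Markov's inequality,
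\[
\PP_\rho\big(|G_i(h)|>L^{3/4}\big)\le L^{-q/5}\le\ell^{-3}.
\]
So, with probability $1-o(1)$, we have $S(\tau+h)=Y(h)+o(L)$ on the whole grid.

Each summand of $Y(h)$ is symmetric, and its even moments are at most those of a normal variable with the same variance. Hence
\[
\E\,Y(h)^{2r}\le\frac{(2r)!}{2^rr!}\Sigma^{2r}\ll\Big(\frac{2r\Sigma^2}e\Big)^r.
\]
Take $r=\lceil(1+\kappa)L+\sqrt L\,\rceil$. Since $z^{2r}\le T^{1/8}$, we obtain
\[
\PP_\rho\big(|Y(h)|>\Sigma\sqrt{2r}\big)\ll e^{-r}=o(\ell^{-1-\kappa}).
\]
As $\Sigma\sqrt{2r}\sim\frac1\pi\sqrt{v(1+\kappa)}\,L$, a union bound proves (ii) with probability $1-o(1)$. The resonator has length $T^{o(1)}$, so Theorem \ref{Thm2} follows. \qed

\smallskip
\noindent\textsc{Remark.} Taking $U_1=U_0$ and $\rho=1$, the same argument proves (i) with $v=1$ for almost all $\tau$, as stated in the introduction.

\section{Resonators via Gaussian domination}\label{SecRes}

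\subsection{Proof of Lemma \ref{Weights}}
Let $W=e^{-|V-x|^2}$, and let $\xi$ be a standard normal vector in $\R^d$. Then $\sqrt W=\E_\xi\,e^{i\langle\xi,V-x\rangle}$. With $k=\lceil40e^4\beta^2D\rceil$, define
\[
R=\re\,\E_\xi\Big[1_{|\xi|^2\le10D}\;e^{-i\langle\xi,x\rangle}\sum_{j<k}\frac{(i\langle\xi,V\rangle)^j}{j!}\Big].
\]
This is a polynomial of length at most $N^k$. The event $|\xi|^2>10D$ has probability at most $2^{d/2}e^{-10D/4}\le e^{-2D}$. Outside that event, the Taylor remainder has $L^4$ norm in $X$ at most
\[
\frac{\|\langle\xi,V\rangle\|_{4k}^k}{k!}\le\Big(2e\beta\sqrt{10D/k}\Big)^k\le e^{-k}\le e^{-2D}.
\]
Thus $\|R-\sqrt W\|_4\le e^{-D}$. Since $\E W\ge e^{-D}$, it follows that $\E R^2\ge\frac14\E W$. Put $\rho=R^2/\E R^2$. From $R^2\le2W+2(R-\sqrt W)^2$ and the Cauchy--Schwarz inequality we get
\[
\E\rho G\le\frac8{\E W}\big(\E WG+e^{-2D}\|G\|_2\big)\le8\,\E\mu G+8e^{-D}\|G\|_2.
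\]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{Block}}
We identify $\C^M$ with $\R^{2M}$, with inner product $\langle\xi,V\rangle=\re\sum_j\overline{\xi_j}V_j$. Recall that $\E e^{i\re(cX_p)}=J_0(|c|)$, where the Bessel function $J_0$ satisfies
\begin{equation}\label{Bessel}
J_0(y)\ge1-y^2/4,\qquad|J_0(y)|\le\exp\big(-c_0\min(y^2,1)\big)\qquad(y\ge0)
\end{equation}
for an absolute $c_0>0$. Put
\[
\lambda=L\eta^{-2},\qquad V=\sqrt\lambda\,\big(B(j/U)\big)_{|j|\le2HU}\in\C^M,\qquad M\asymp HU.
\]

\subsubsection{Linear forms}
Write $f_\xi(y)=\sum_j\overline{\xi_j}e^{-ijy}$. Then
\[
\langle\xi,V\rangle=\sum_{p\in\cP(U)}\re(c_pX_p),\qquad c_p=\sqrt\lambda\,\omega_p\,p^{-1/2}f_\xi\Big(\frac{\log p}U\Big).
\]
Divide $(1,2]$ into $M$ equal intervals. Since $H\le\ell$ and $U\ge L^2$, the Brun--Titchmarsh inequality shows that the primes with $(\log p)/U$ in any one of them have $\sum1/p\ll1/M$. On each such interval $\sup|f_\xi|^2\le M\int|f_\xi|^2+2\int|f_\xi f_\xi'|$. Summing and using Parseval's identity, we find
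\begin{equation}\label{LS}
\sum_p|c_p|^2\ll\lambda|\xi|^2.
\end{equation}

\subsubsection{The domination inequality}
Let $\varphi(\xi)=\E e^{i\langle\xi,V\rangle}=\prod_pJ_0(|c_p|)$. Let $\xi$ now have independent centered normal real coordinates of variance $2$. Then
\[
Q(x):=\E e^{-|V-x|^2}=\E_\xi\big[\varphi(\xi)\cos\langle\xi,x\rangle\big].
\]
If $|\xi|\le\ell^2$, then $|c_p|\le\sqrt{\lambda M}\,\ell^2e^{-U/2}\le1$ for all $p$, so $\varphi(\xi)>0$. The event $|\xi|>\ell^2$ has probability at most $2^Me^{-\ell^4/8}\le e^{-\ell^3}$. By \eqref{Bessel} and \eqref{LS}, we have $\varphi\ge\frac12$ on a ball of radius $\gg\lambda^{-1/2}$ about the origin. This ball has probability at least $e^{-O(ML)}$.

Taking $D=CML$ with a large absolute constant $C$, and noting that $D=o(\ell^3)$, we conclude that
\[
Q(0)\ge e^{-D},\qquad Q(x)\le\E_\xi|\varphi(\xi)|\le Q(0)+2e^{-\ell^3}\le2Q(0)\quad\text{for all }x.
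\]
Let $\mu=e^{-|V|^2}/Q(0)$. The last inequality says that $\E\mu\,e^{2\langle x,V\rangle}\le2e^{|x|^2}$ for all $x$. Consequently
\begin{equation}\label{dom}
\|\langle x,V\rangle\|_{q,\mu}\ll\sqrt q\,|x|\qquad(q\ge2).
\end{equation}
The factor $\lambda$ in \eqref{LS} has disappeared under $\mu$.

\subsubsection{From the samples to the interval}
Fix a smooth function $\chi$ supported in $(0,3)$ and equal to $1$ on $[1,2]$. Let $\psi(x)=\frac1{2\pi}\int\chi(y)e^{-ixy}\dd y$, which is a Schwartz function. Expanding $\chi(y)e^{-iUhy}$ in a Fourier series on $[0,2\pi]$ gives
\[
B(h)=\sum_{j\in\mathbb Z}\psi(Uh-j)\,B(j/U).
\]
Let $0\le h\le H$ and $2\le q\le L$. By \eqref{dom}, applied to real and imaginary parts, the terms with $|j|\le2HU$ contribute $O(\sqrt{q/\lambda})=O(\eta)$ to $\|B(h)\|_{q,\mu}$. The other terms form a sum over primes with $\sigma\ll(HU)^{-A-1}$. As $\mu\le e^D$, \eqref{crude} bounds their contribution by
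\[
\ll\sqrt{qD}\,(HU)^{-A-1}\ll U^{-A}\le\eta.
\]
Hence $\|B(h)\|_{q,\mu}\ll\eta$.

Finally, apply Lemma \ref{Weights} with $x=0$, $N=e^{2U}$ and $\beta^2\ll\lambda$, as \eqref{LS} permits. The logarithm of the length of the resulting resonator $\rho$ is $\ll U\lambda D\ll HU^2L^2\eta^{-2}$. Taking $G=|B(h)|^q$ and using $D/q\gg L^2$, we get
\[
\|B(h)\|_{q,\rho}\ll\eta+e^{-D/q}\sqrt q\ll\eta.
\]
This proves Lemma \ref{Block}. \qed

\section{The small primes}\label{SecSmall}

This section proves Lemma \ref{Small}. Let $I=[0,H]$ and $I'=[-1,H+1]$, and extend $g$ smoothly to $\R$. Write $\|\cdot\|_*$ for the norm of the real space $C^{A+2}(I')$. For a complex measure $\nu$ on $(0,\infty)$, of finite total variation $\|\nu\|$, put
\[
\cF\nu(h)=\re\int e^{-ihy}\dd\nu(y).
\]
Writing $\delta_y$ for the unit mass at $y$, we have $F_U=\cF\big(i^{n-1}\sum_{m\le e^U}a(m)X(m)\delta_{\log m}\big)$.

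\subsection{Preliminaries}
The first lemma shows that one block of primes can imitate a given measure very accurately.

\begin{lemma}\label{Match}
Let $u$ be a large integer, and let $\nu$ be a measure on $(u,u+1]$ with $\|\nu\|\le e^{u/20}$. Put
\[
\theta=\sum_{u<\log p\le u+1}a(p)X_p\,\delta_{\log p}-\nu.
\]
With probability at least $\exp(-(1+\|\nu\|)^2u^{2n+16})$ we have $\|\cF(i^{n-1}\theta)\|_*\le e^{-u^2/2}$.
\end{lemma}

\begin{proof}
Let $d=u^2$. It is enough to obtain
\begin{equation}\label{moments}
\Big|\int(y-u)^j\dd\theta(y)\Big|\le e^{-u^2}\qquad(0\le j<d).
\end{equation}
Indeed, $\|\theta\|\le e^u$, so \eqref{moments} and Taylor's formula give $\int e^{-ihy}\dd\theta(y)\ll e^{(H+2)u-u^2}$ for complex $h$ with $|h|\le H+2$. Cauchy's estimates then give the claim.

Let $K=\lceil(1+\|\nu\|)^2u^{2n+11}\rceil$, so that $K\le e^{u/9}$. Deal the primes of the block, in increasing order, cyclically into $K$ classes. By the prime number theorem with its classical error term, every subinterval of $[u,u+1]$ of length $1/(4d^2)$ contains $\gg e^u/(Ku^5)$ of the numbers $\log p$ from each class. Also $a(p)\asymp e^{-u/2}u^{-n}$.

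Fix one class, and define vectors in $\C^d$ by
\[
V=\Big(\sum_{p\text{ in the class}}a(p)X_p(\log p-u)^j\Big)_{j<d},\qquad x=\Big(\frac1K\int(y-u)^j\dd\nu(y)\Big)_{j<d}.
\]
For $\xi\in\C^d$ let $f(y)=\sum_j\overline{\xi_j}y^j$, and let $\|f\|$ be its maximum modulus on $[0,1]$. Let $\lambda=e^{3u^2}$, and give $\xi$ the density $(4\pi\lambda)^{-d}e^{-|\xi|^2/4\lambda}$. Then
\begin{equation}\label{HS}
\E e^{-\lambda|V-x|^2}=\E_\xi\Big[\cos\langle\xi,x\rangle\prod_pJ_0\big(a(p)|f(\log p-u)|\big)\Big].
\end{equation}
Put $\Delta=K/(1+\|\nu\|)$, so that $\Delta\ge1$ and $a(p)\Delta\le1$. There are two ranges.

If $\|f\|\le\Delta$, then $|\langle\xi,x\rangle|\le1$ and every Bessel factor is positive, so the integrand is positive. If moreover $|\xi_j|\le1/d$ for all $j$, then $\|f\|\le1$ and the integrand is at least $\frac14$, by \eqref{Bessel}. This last event has probability at least $(8\lambda d^2)^{-d}\ge e^{-4u^4}$.

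If $\|f\|>\Delta$, Markov's inequality $\|f'\|\le2d^2\|f\|$ shows that $|f|\ge\Delta/2$ on a subinterval of $[0,1]$ of length $1/(4d^2)$. Since
\[
\frac{e^u}{Ku^5}\cdot\frac{\Delta^2}{e^uu^{2n}}\ge u^6,
\]
\eqref{Bessel} bounds the modulus of the integrand by $e^{-cu^6}$, for some $c>0$ depending only on $n$.

So \eqref{HS} is at least $\frac14e^{-4u^4}-e^{-cu^6}\ge2e^{-5u^4}$. As $\lambda e^{-2u^2}K^{-2}\ge e^{u^2/2}$, this gives
\[
\PP\big(|V-x|\le e^{-u^2}/K\big)\ge e^{-5u^4}.
\]
The classes are independent. Hence \eqref{moments} holds with probability at least $e^{-5Ku^4}$, which suffices.
\end{proof}

The second lemma moves an error on $I$ to higher frequencies.

\begin{lemma}\label{Push}
There is a constant $C=C(H,A)$ with the following property. For $u\ge1$ and $r\in C^{A+2}(I')$ there is a measure $\gamma$ on $(u,\infty)$, depending real-linearly on $r$, such that
\[
\cF\gamma=r\ \text{ on }I,\qquad\int(1+y)^A\dd|\gamma|(y)\le e^{Cu}\|r\|_*.
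\]
\end{lemma}

\begin{proof}
Write $\widehat f(y)=\int f(h)e^{ihy}\dd h$. Let $\Pi$ be the orthogonal projection of $L^2(\R)$ onto the space $PW_u$ of functions whose transform is supported in $[-u,u]$. Nazarov's inequality \cite{Naz} states that, for sets $\Omega,\Omega'\subset\R$ of finite measure,
\[
\int_\R|f|^2\le C_1e^{C_1|\Omega||\Omega'|}\Big(\int_{\R\setminus\Omega}|f|^2+\int_{\R\setminus\Omega'}|\widehat f\,|^2\Big),
\]
with $C_1$ absolute. It shows that the positive operator $f\mapsto\Pi(1_{\R\setminus I'}f)$ on $PW_u$ has an inverse of norm $e^{O(u)}$. This operator preserves real functions.

Let $r_1$ be $r$ times a fixed smooth cutoff that equals $1$ on $I$ and is supported inside $I'$. Fix an even smooth probability density $\phi$ supported in $[-1,1]$, and put $\phi_u(h)=u\phi(uh)$. Then $\widehat{\phi_u}\ge\frac12$ on $[-u,u]$. Using the inverse above, we find a real function $f$, depending linearly on $r$ and vanishing on $I'$, with
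\[
\widehat f=\widehat{r_1}/\widehat{\phi_u}\ \text{ on }[-u,u],\qquad\|f\|_{L^2}\le e^{O(u)}\|r\|_*.
\]
The real function $r_2=r_1-f*\phi_u$ equals $r$ on $I$, and its transform vanishes on $[-u,u]$. Moreover
\[
\int(1+|y|)^A|\widehat{r_2}(y)|\dd y\ll\|r\|_*+u^{A+1}\|f\|_{L^2}.
\]
We take $\mathrm{d}\gamma(y)=\frac1\pi\widehat{r_2}(y)\dd y$ on $(u,\infty)$.
\end{proof}

The third lemma starts the construction. It is a form of the duality argument that is standard in proofs of universality.

\begin{lemma}\label{Dense}
Fix an integer $u_0\ge1$. Consider the measures $\nu$ of compact support in $(u_0,\infty)$ with $|\nu|((u,u+1])\le e^{u/30}$ for all integers $u$. The functions $\cF\nu$ are dense in $C^{A+2}(I')$.
\end{lemma}

\begin{proof}
These functions form a symmetric convex set. If it were not dense, the Hahn--Banach theorem would give a nonzero continuous functional bounded on it. Such a functional is a real distribution of compact support. Testing it against $\cF(e^{i\vartheta}e^{(y-1)/30}\delta_y)$, for $y>u_0$ and real $\vartheta$, shows that its Fourier transform is $O(e^{-|y|/30})$. The distribution is then a real-analytic function of compact support, hence zero. Since smooth functions are dense in $C^{A+2}(I')$, this is a contradiction.
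\end{proof}

\subsection{Proof of Lemma \ref{Small}}
Fix a large integer $u_0$, depending on $n,H,A$. Apply Lemma \ref{Dense} to $g-F_{u_0}$ at the point where all $X_p=1$. By continuity, there is a fixed measure $\nu_*$ as in that lemma such that
\[
\|g-F_{u_0}-\cF\nu_*\|_*\le e^{-u_0^2/2}
\]
on a nonempty open set of values of $(X_p)_{p\le e^{u_0}}$. Call this event $\Omega_{u_0}$.

We construct decreasing events $\Omega_u$ and measures $\gamma_u$ on $(u,\infty)$, for $u\ge u_0$, both determined by $(X_p)_{p\le e^u}$. They will satisfy, on $\Omega_u$,
\begin{equation}\label{induct}
\int(1+y)^A\dd|\gamma_u|(y)\le e^{-u^2/3},\qquad g=F_u+\cF\nu_u\ \text{ on }I,
\end{equation}
where $\nu_u$ denotes the restriction of $\nu_*+\sum_{k=u_0}^u\gamma_k$ to $(u,\infty)$. For $u=u_0$, apply Lemma \ref{Push} to $g-F_{u_0}-\cF\nu_*$.

Suppose that stage $u$ is complete, and condition on a point of $\Omega_u$. The measure
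\[
\nu=i^{1-n}\,\nu_u\big|_{(u,u+1]}-\sum_{\substack{k\ge2\\u<\log p^k\le u+1}}a(p^k)X_p^k\,\delta_{\log p^k}
\]
is already determined, since the primes in the sum are at most $e^u$. The sum has total variation $O(1)$. Hence
\[
\|\nu\|\le\min\big(e^{u/30},\|\nu_*\|\big)+O(1),
\]
and Lemma \ref{Match} applies. Let $\Omega_{u+1}\subset\Omega_u$ be the event that its conclusion holds. Its conditional probability is at least $\exp(-O(u^{2n+16}))$. With $\theta$ as in that lemma,
\[
F_{u+1}-F_u=\cF(i^{n-1}\theta)+\cF\big(\nu_u|_{(u,u+1]}\big).
\]
Let $\gamma_{u+1}$ be the measure on $(u+1,\infty)$ given by Lemma \ref{Push} for $r=-\cF(i^{n-1}\theta)$. Then \eqref{induct} holds at stage $u+1$, because $e^{C(u+1)-u^2/2}\le e^{-(u+1)^2/3}$ for $u\ge u_0$.

Once $U$ lies beyond the support of $\nu_*$, \eqref{induct} shows that on $\Omega_U$
\[
\max_{h\in I}|F_U(h)-g(h)|\le\|\nu_U\|\le U^{-A}\sum_{k\ge u_0}e^{-k^2/3}\le U^{-A}.
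\]
Finally,
\[
\PP(\Omega_U)\ge\PP(\Omega_{u_0})\exp\big(-O(U^{2n+17})\big)\ge\exp\big(-U^{2n+18}\big)
\]
for large $U$. This proves Lemma \ref{Small}. \qed

\end{document}
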